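# Explaining the DAMPE $e^+e^-$ excess without a subhalo using Sun-induced decays of vector dark matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dark matter interpretations of the 1.4-TeV DAMPE peak have relied on an undetected overdensity near the Sun. We show that the smooth halo is sufficient. The dark matter consists of hidden $SU(2)_X$ gauge bosons. A feeble long-range force from the Sun makes them degenerate with an unstable partner on a sphere of radius $\sim300$ AU, where they convert and decay into $e^+e^-$. The resulting line is uncooled, and its intensity depends neither on Galactic diffusion nor on the halo velocity distribution. It lowers the $\chi^2$ of the nine DAMPE bins around the peak by 11.8, compared with 3.6 for the subhalo benchmark of Chen, Chiang and Nomura. When the isotropic gamma-ray limit is imposed, the gain lies between 6.9 and 11.8, depending on the local magnetic field.

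---

*Introduction –* The cosmic-ray electron-plus-positron (CRE) spectrum of the Dark Matter Particle Explorer (DAMPE) contains an excess confined to the bin 1318–1514 GeV [1]. Its significance is $3.6\sigma$ locally and $2.3\sigma$ globally [2]. CALET has not confirmed it, and the two fluxes in this bin differ by $4.8\sigma$ [3]. Our interpretation, like the earlier ones, is conditional on the feature being real.

TeV electrons cool quickly, so a steady source spread through the halo gives an edge rather than a peak. Chen, Chiang and Nomura [4] obtained a peak from $SU(2)_X$ vector dark matter (DM) annihilating into Higgs triplets. They used a mediator at twice the DM mass, a triplet within 0.5% of the DM mass, and a subhalo 0.1 kpc away. Related proposals appear in Refs. [5,6]. Their common weakness is the subhalo, which is improbable in standard structure formation [5,7,8]. Ultracompact minihalos can replace it [9], but require nonstandard primordial perturbations. To our knowledge, every DM explanation of the narrow peak assumes some such overdensity.

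In this work we remove that assumption, together with the two mass coincidences of Ref. [4]. The DM is still a thermal $SU(2)_X$ vector of about 3 TeV, but the Sun now localizes the source. The cost is an ultralight gauge boson and several very small couplings. We also give up the seesaw origin of neutrino mass.

Several ingredients are borrowed. Resonant conversion in matter is the MSW effect [10], and long-range solar potentials have been applied to neutrino oscillations [11]. The closest idea is that of Davoudiasl, Hooper and Jain [12], in which a matter-sourced scalar opens a DM decay channel near the Earth and gives events in neutrino telescopes. Electrons from DM captured in the Sun were studied in Ref. [13], but they point back to the Sun. The new element here is a level crossing that confines the decays to a distant surface enclosing the observer. All numbers below are evaluated by hand from the stated formulas.

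*The model –* The gauge group of the Standard Model (SM) is extended by $SU(2)_X\times U(1)'$, with gauge fields $X^a_\mu$ and $A'_\mu$. We break $SU(2)_X$ with a doublet $\Phi_X$ of vacuum expectation value $v_X/\sqrt2$, whose radial mode is $H$. A custodial $SO(3)$ symmetry then makes the three $X^a$ stable and degenerate, with $m_\chi=g_Xv_X/2$ [14]. We write $\chi,\bar\chi=(X^1\mp iX^2)/\sqrt2$.

The field $A'$ couples to $\Phi_X$ with strength $g_\chi/2$, so that $\chi$, $\bar\chi$ and $X^3$ have charges $g_\chi$, $-g_\chi$ and 0. It couples to SM fermions with strength $g_B(B-L)$. Three right-handed neutrinos cancel the anomalies and allow Dirac masses. A singlet $S$ of charge $g_\chi$, with potential $\lambda_S(|S|^2-v_S^2/2)^2$, generates the mass $m_A=g_\chi v_S$.

With $M=(\tilde\Phi_X,\Phi_X)$, define the $SU(2)_X$-invariant fields

$$
\mathcal X^a_\mu=\frac{2}{g_Xv_X^2}\,{\rm Tr}\big[\tau^aM^\dagger iD_\mu M\big],\qquad 
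\mathcal X_\mu=\frac{\mathcal X^1_\mu-i\mathcal X^2_\mu}{\sqrt2}. \tag{1}
$$

They reduce to the massive vectors in unitary gauge. We add three gauge-invariant effective operators,

$$
\mathcal L_{\rm br}=m_\chi\delta\,\mathcal X^3_\mu\mathcal X^{3\mu}
+g_e\,\mathcal X^3_\mu\,\bar e_R\gamma^\mu e_R
+\frac{2\sqrt2\,m_\chi\epsilon}{v_S}\big(S^*\mathcal X_\mu\mathcal X^{3\mu}+{\rm h.c.}\big). \tag{2}
$$

The first raises the $X^3$ mass by $\delta>0$. The second, of the type studied in Ref. [15], gives $X^3\to e^+e^-$ with width $\Gamma=g_e^2m_\chi/24\pi$. As in Ref. [4], dominance of the electron channel is an assumption. The third mixes $\chi$ and $\bar\chi$ with $X^3$, with nonrelativistic matrix element $\epsilon$.

Table I lists our benchmark. The value of $g_B$ respects the MICROSCOPE bound $g_B\lesssim10^{-25}$ [16].

| $m_\chi$ | $g_B$ | $g_\chi$ | $m_A^{-1}$ | $v_S$ | $\lambda_S$ | $\delta$ | $\Gamma^{-1}$ |
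|---|---|---|---|---|---|---|---|
| 2.9 TeV | $5\times10^{-26}$ | $10^{-16}$ | 300 AU | $4.4\times10^{-5}$ eV | 0.5 | $1.22\times10^{-7}$ eV | 1 s |

TABLE I. Benchmark parameters. The width corresponds to $g_e=1.3\times10^{-13}$. The mixing $\epsilon$ is fitted in Eq. (13).

These small numbers are radiatively stable. Custodial symmetry is restored when $g_\chi$ and Eq. (2) vanish, and $\chi$ number is conserved when $\epsilon=0$. For a cutoff near $m_\chi$, the corrections to $\delta$ are of order $g_\chi^2m_\chi$ and $g_e^2m_\chi/16\pi^2$, both below $10^{-15}$ eV. We give $S$ no other couplings to heavy fields. Its mass correction is then of order $g_\chi m_\chi/4\pi\simeq2\times10^{-5}$ eV, below its tree-level mass.

The $B-L$ charge of the Sun is its neutron number, $N_\odot\simeq1.9\times10^{56}$ for a mean hydrogen mass fraction of 0.68. The potential energies of $\chi$ and $\bar\chi$ are therefore $\pm V$, where

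$$
V(r)=\alpha_V\frac{e^{-m_Ar}}{r},\qquad \alpha_V=\frac{g_\chi g_BN_\odot}{4\pi}=7.6\times10^{13}. \tag{3}
$$

A light Higgs field can screen such a potential [17], so Eq. (3) needs a check. Gradients of $S$ are negligible on solar scales, and minimizing its effective potential gives $2|S|^2=v_S^2+V^2/\lambda_S$. Outside the Sun, this implies $\nabla^2V=m_A^2V+g_\chi^2V^3/\lambda_S$. Integrating the cubic term over space shows that it screens a fraction

$$
\frac{g_\chi^2\alpha_V^2}{\lambda_S}\ln\frac1{m_AR_\odot}\simeq10^{-3} \tag{4}
$$

of the solar charge, which we neglect.

The $\chi$ and $X^3$ levels cross at the radius $R$ where $V(R)=\delta$. For the benchmark,

$$
R=300~{\rm AU},\qquad \ell\equiv\frac{\delta}{|V'(R)|}=\frac{R}{1+m_AR}=150~{\rm AU}. \tag{5}
$$

The crossing requires no tuning, because $V$ sweeps through many decades. Increasing $\delta$ by a factor of 25 only moves it to 30 AU.

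*Dark matter relic abundance and decay signal –* The small couplings play no role at freeze-out. For $m_H\ll m_\chi$ and a small Higgs mixing angle $\theta$, the processes $XX\to HH$ and $XX\to XH$ give $\Omega h^2\simeq0.12$ when $g_X\simeq0.9\,(m_\chi/{\rm TeV})^{1/2}$ [18]. Conversions among the three species freeze out at about the same time. The $X^3$ third of the population decays much later, so the initial abundance must be larger by $3/2$. Since $\Omega\propto g_X^{-4}$,

$$
g_X\simeq0.9\,\sqrt{2.9}\,(2/3)^{1/4}\simeq1.4 . \tag{6}
$$

The primordial $X^3$ decay at $t\simeq1$ s and release about $3\times10^{-7}$ of the radiation energy. This is well before $t\sim10^4$ s, when electromagnetic injection starts to destroy light nuclei [19].

Now consider a halo particle crossing the sphere $r=R$. The potential is far below its kinetic energy and does not alter its trajectory. For each spin state, the amplitudes obey

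$$
i\dot c_\chi=V(t)\,c_\chi+\epsilon\,c_3,\qquad 
i\dot c_3=\Big(\delta-\frac{i\Gamma}{2}\Big)c_3+\epsilon\,c_\chi . \tag{7}
$$

The $\bar\chi$ level lies at $-V$ and never crosses.

Near the crossing, write $V=\delta+\dot Vt$ and remove the common phase $e^{-i\delta t}$. To lowest order in $\epsilon$, $c_\chi=e^{-i\dot Vt^2/2}$, and its Fourier transform satisfies $|\tilde c_\chi(\omega)|^2=2\pi/|\dot V|$. The second equation gives $\tilde c_3=\epsilon\,\tilde c_\chi/(\omega+i\Gamma/2)$. By Parseval's theorem, the decay probability is

$$
P=\Gamma\int dt\,|c_3|^2=\frac{2\pi\epsilon^2}{|\dot V|}\int\frac{d\omega}{2\pi}\frac{\Gamma}{\omega^2+\Gamma^2/4}
=\frac{2\pi\epsilon^2\ell}{\delta\,|v_r|}, \tag{8}
$$

where $v_r$ is the radial velocity. This is the Landau–Zener probability, whose independence of $\Gamma$ is known [20].

The approximations are well satisfied. For $v_r=200$ km/s, $|\dot V|\simeq1.7~{\rm s}^{-2}$. Conversion and decay thus take about a second, whereas $\ell/v_r\sim10^8$ s. The fit below gives $P\sim10^{-12}$.

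Let $n=\rho/m_\chi$ with $\rho=0.4~{\rm GeV/cm^3}$, and let $f(\mathbf v)$ be the normalized velocity distribution. Half of the particles are $\chi$. The decay rate per unit area of the sphere is then

$$
\Sigma=\frac n2\int d^3v\,f(\mathbf v)\,|v_r|\,P=\frac{\pi n\epsilon^2\ell}{\delta}. \tag{9}
$$

The velocity cancels, so the sphere is uniformly bright despite the motion of the Sun through the halo.

Decays elsewhere are slow. Far from stars, the mixing angle is $\epsilon/\delta$ and the mean rate is $\Gamma_0=\Gamma\epsilon^2/\delta^2$. The fitted $\epsilon$ gives $\Gamma_0^{-1}\gtrsim7\times10^{28}$ s, above the diffuse gamma-ray bounds of $(1\text{–}5)\times10^{28}$ s [21]. Decays at the Earth, and decays that emit an $S$ quantum, have rates of order $\Gamma(\epsilon/v_S)^2\sim10^{-34}~{\rm s}^{-1}$.

The levels also cross once in the early Universe, when the $B-L$ density equals $\delta m_A^2/(g_\chi g_B)\simeq6\times10^7~{\rm cm}^{-3}$. For a net $B-L$ comparable to the baryon number, this happens at $z\sim10^5$. There $|\dot V|/\delta$ is three times the Hubble rate, and only $\sim10^{-11}$ of the DM decays.

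*CRE spectrum –* Each decay emits two leptons of energy $E_0=m_\chi/2=1450$ GeV. The emission is isotropic because the DM is unpolarized. The leptons reach us within days, so cooling is negligible, as is solar modulation at this energy.

By Liouville's theorem, a static magnetic field conserves intensity along a trajectory. The intensity from a direction $\hat n$ is therefore the emissivity integrated over the path length $s$ of the backward trajectory:

$$
I_e(\hat n)=\frac{2\Sigma}{4\pi}\int ds\,\delta_D\big(r(s)-R\big)
=K(\hat n)\,\frac{\rho\,\epsilon^2\ell}{2m_\chi\delta},\qquad 
K(\hat n)=\sum_{\rm crossings}\Big|\frac{dr}{ds}\Big|^{-1}. \tag{10}
$$

Here $\delta_D$ is the Dirac function. If Galactic electrons can arrive from $\hat n$, the backward trajectory crosses the sphere at least once. Since $|dr/ds|\le1$, it follows that $K\ge1$ for any magnetic field. Straight paths have $K=1$ up to corrections of order $(1\,{\rm AU}/R)^2$.

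Equation (10) is our main result. It gives a line from the smooth halo, with no subhalo luminosity, distance or diffusion coefficient. From here on, $K$ denotes the average over exposure and lepton charge.

The line is broadened only by final-state radiation. The fraction of leptons with $E>(1-x)E_0$ is [22]

$$
F(x)=\Big(1+\frac{3\eta}{4}\Big)x^\eta-\eta\Big(x-\frac{x^2}{4}\Big),\qquad 
\eta=\frac\alpha\pi\Big(\ln\frac{m_\chi^2}{m_e^2}-1\Big)=0.070 . \tag{11}
$$

Table II gives the resulting fractions $p_k$ in the nine bins centered on the peak. We neglect the energy dependence of $K$ across the small radiative tail. We also neglect the 1.2% energy resolution, since $E_0$ lies more than three standard deviations from either bin edge. The bins are 0.06 decades wide, so the signal shape in $Y=E^3\Phi$ is $t_k=10^{0.12k}p_k/p_0$.

| $k$ | Energy (GeV) | $Y_k$ | $\sigma_k$ | $r_k$ | $p_k$ | $t_k$ |
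|---|---|---|---|---|---|---|
| −4 | 758.6–871.0 | 127.5 | 8.0 | −1.6 | 0.008 | 0.003 |
| −3 | 871.0–1000.0 | 123.3 | 8.9 | 3.9 | 0.012 | 0.006 |
| −2 | 1000.0–1148.2 | 114.0 | 10.1 | 4.4 | 0.020 | 0.013 |
| −1 | 1148.2–1318.3 | 81.4 | 9.8 | −18.5 | 0.046 | 0.039 |
| 0 | 1318.3–1513.6 | 140.3 | 14.9 | 50.2 | 0.884 | 1 |
| 1 | 1513.6–1737.8 | 64.7 | 11.9 | −15.7 | 0 | 0 |
| 2 | 1737.8–1995.3 | 68.9 | 14.2 | −1.7 | 0 | 0 |
| 3 | 1995.3–2290.9 | 60.8 | 15.7 | −0.1 | 0 | 0 |
| 4 | 2290.9–2630.3 | 56.7 | 17.7 | 5.6 | 0 | 0 |

TABLE II. DAMPE data [1] and the predicted signal shape. The scaled fluxes $Y_k$, their statistical errors $\sigma_k$ and the background-only residuals $r_k$ are in ${\rm GeV^2\,m^{-2}s^{-1}sr^{-1}}$.

Over this window we take a background linear in $\ln E$, with both coefficients free. The background-only fit is $90.1-9.75k$, with $\chi^2=17.2$ for seven degrees of freedom.

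To add the signal $At_k$, define $(a,b)=\sum_ka_kb_k/\sigma_k^2$, and let $t_\perp$ be the part of $t$ orthogonal to the vectors $1$ and $k$. The table gives $(t,r)=0.2193$ and $(t_\perp,t_\perp)=4.09\times10^{-3}$. The least-squares amplitude and the reduction in $\chi^2$ are

$$
A=\frac{(t,r)}{(t_\perp,t_\perp)}=54\pm16,\qquad 
\Delta\chi^2=\frac{(t,r)^2}{(t_\perp,t_\perp)}=11.8 . \tag{12}
$$

The fit thus has $\chi^2=5.4$. Assigning the peak bin its own free parameter would do only slightly better, with $\Delta\chi^2=12.3$. That bin has width 195.3 GeV and mean energy 1411.4 GeV, so

$$
I_e=(4.2\pm1.2)\times10^{-10}~{\rm cm^{-2}s^{-1}sr^{-1}},\qquad 
\epsilon=4.7\times10^{-22}\,K^{-1/2}~{\rm eV}. \tag{13}
$$

We apply the same fit to the benchmark of Ref. [4], a box spectrum with $1350<E_s/{\rm GeV}<1650$ injected at $d=0.1$ kpc. Following Ref. [5], we use a cooling rate $b_0E^2$ with $b_0=10^{-16}~{\rm GeV^{-1}s^{-1}}$, and a diffusion coefficient $D=3.7\times10^{29}~{\rm cm^2/s}$ at these energies. Integrating the diffusion kernel over age shows that the intensity above $E$ is proportional to ${\rm erfc}(d/\lambda)$, where $\lambda^2=4D(E^{-1}-E_s^{-1})/b_0$. Averaging over the box gives

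$$
(p_{-4},\dots,p_{1})\propto(0.018,\ 0.027,\ 0.045,\ 0.12,\ 0.48,\ 0.20). \tag{14}
$$

Then $(t,r)=0.132$, $(t_\perp,t_\perp)=4.8\times10^{-3}$ and $\Delta\chi^2=3.6$. A subhalo with direct annihilation into $e^+e^-$ does better, and approaches the shape in Table II as its distance and size go to zero.

The rest of the Galaxy does not spoil the line. A cooling lepton stays in a bin $[E_1,E_2]$ for at most $\Delta t=(E_1^{-1}-E_2^{-1})/b_0$, which is $0.98\times10^{12}$ s for the peak bin. Sources injecting at most $q$ leptons per unit volume and time therefore contribute

$$
I_{\rm bin}\le\frac{c\,q\,\Delta t}{4\pi}, \tag{15}
$$

whatever the diffusion coefficient. Off-resonance decays have $q=2n\Gamma_0$.

Other stars have spheres of their own. For a star with neutron number $wN_\odot$, the radius $u/m_A$ satisfies $ue^{u-1}=w$. By Eq. (9), its total decay rate $Q$ scales as $u^3/(1+u)$. With $Q_\odot=4\pi R^2\Sigma$, we obtain

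$$
\frac{Q}{wQ_\odot}=\frac{2u^2e^{1-u}}{1+u}\le1.1, \tag{16}
$$

where the maximum is at $u=\sqrt2$. The local stellar density is $0.043\,M_\odot/{\rm pc}^3$ [23]. Allowing for the larger neutron fraction of white dwarfs, stars thus yield less than $0.1\,Q_\odot/{\rm pc}^3$. The two Galactic terms together satisfy

$$
\frac{I_{{\rm Gal},k}}{I_e}\le\frac{c\,\Delta t_k}{K}\left[\frac{\Gamma}{\pi\delta\,\ell}+\frac{0.4\pi R^2}{{\rm pc}^3}\right]=\frac{0.048}{K}\,10^{-0.06k}\qquad(k\le0). \tag{17}
$$

Adding them at this maximal level changes $\Delta\chi^2$ only from 11.8 to 11.5. Below the fitted window the entire signal is about 1% of the measured flux or less, so broad-band background fits such as that of Ref. [4] carry over.

Equation (15) also measures the coincidence that we have removed. Consider self-conjugate 1.5-TeV DM annihilating into $e^+e^-$ with $\sigma v=3\times10^{-26}~{\rm cm^3/s}$. Let a statistically homogeneous subhalo population annihilate at $B$ times the rate of the smooth local halo. Its mean intensity in the peak bin is at most $5\times10^{-12}B~{\rm cm^{-2}s^{-1}sr^{-1}}$. By Markov's inequality, it reaches the required $3.7\times10^{-10}$ with probability below $0.014B$, for any subhalo profiles. In our model the Earth is always inside the source.

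The strongest constraint we have identified comes from final-state photons, which arrive isotropically. Their spectrum per lepton is [8]

$$
\frac{dN_\gamma}{dx}=\frac{\alpha}{2\pi}\,\frac{1+(1-x)^2}{x}\left[\ln\frac{m_\chi^2(1-x)}{m_e^2}-1\right],\qquad x=\frac{E_\gamma}{E_0}. \tag{18}
$$

Photons travel in straight lines, so Eq. (10) gives $I_\gamma=N_\gamma I_e/K$. The most restrictive bin of the Fermi-LAT isotropic background is the last one, 580–820 GeV, where the baseline foreground model gives an upper limit of $2.3\times10^{-12}~{\rm cm^{-2}s^{-1}sr^{-1}}$ [24]. In that bin $N_\gamma=0.0151$, and the best fit predicts $6.4\times10^{-12}/K$ in the same units.

The full line is therefore allowed if $K\ge2.8$. Otherwise, imposing the limit as a hard cut restricts the amplitude to a fraction $K/2.8$ of the best fit. Since $\chi^2$ is quadratic in the amplitude,

$$
\Delta\chi^2=11.8\left[1-\Big(1-\frac{K}{2.8}\Big)^2\right]\ge6.9\qquad(1\le K\le2.8). \tag{19}
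$$

The lower bound holds for any magnetic field, and $K=2$ already gives 10.8.

A uniform field shows how $K$ can exceed unity. For $3~\mu$G the gyroradius is $r_g=108$ AU, so $R>2r_g$. After a path length $s$, a helix leaving the center with pitch cosine $\mu$ has

$$
r^2=\mu^2s^2+(1-\mu^2)h^2,\qquad h=2r_g\,|\sin(s/2r_g)| .
$$

For $s>R$, the fraction of directions with $r\le R$ is $[(R^2-h^2)/(s^2-h^2)]^{1/2}$. Its derivative with respect to $R$ is the angular average of $\delta_D(r-R)$. Keeping only paths shorter than $s_{\max}$, we find

$$
K\ge\int_R^{s_{\max}}\frac{R\,ds}{\sqrt{(R^2-h^2)(s^2-h^2)}}\ge\ln\frac{s_{\max}}{R}. \tag{20}
$$

This exceeds 2.8 for $s_{\max}=0.025$ pc. However, the heliosphere and interstellar turbulence distort the field, and we have not computed $K$ for a realistic configuration. Only $K\ge1$ is established in general.

The line has no dipole anisotropy for straight paths or for a uniform field, apart from the 1-AU offset of the observer. It supplies about 2% of the CRE flux between 0.56 and 2 TeV. The Fermi-LAT dipole limit of 2.3% in that range [25] would therefore tolerate a line dipole of order one.

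*Summary –* We have shown that a DM explanation of the DAMPE peak does not require a nearby overdensity. A long-range solar potential brings hidden vector DM into resonance with its unstable custodial partner on a sphere around the planetary system. The smooth halo then produces an uncooled $e^+e^-$ line with the intensity in Eq. (10). Thermal freeze-out gives the observed abundance for $g_X\simeq1.4$, without a resonant mediator, and the one mass degeneracy in the model follows from a symmetry.

In the same fit to the DAMPE data, the line gives $\Delta\chi^2=11.8$, against 3.6 for the benchmark of Ref. [4]. The gain remains at least 6.9 under the isotropic gamma-ray limit. Whether the full best-fit amplitude survives depends on the magnetic factor $K$, which calls for trajectory calculations in a heliospheric model. The model does not resolve the disagreement between DAMPE and CALET, and it does not explain why its protected couplings are so small.

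The scenario predicts a line, shared by electrons and positrons, whose core remains unresolved at 1% resolution. It also predicts an isotropic photon component that ends at 1.45 TeV. For the best-fit line, this component has $E^2d\Phi/dE\simeq1.5\times10^{-8}K^{-1}~{\rm GeV\,cm^{-2}s^{-1}sr^{-1}}$ at 1 TeV. The benchmark violates the equivalence principle at about a quarter of the present bound. Finally, DM–nucleon scattering scales as $\sin^22\theta$ [18], and $\theta\sim10^{-3}$ places it below current direct searches without affecting the signal.
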